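\documentclass{amsart}
\usepackage{amssymb,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\Sh}{\widehat{\mathsf{S}}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\KH}{\mathbf{KHaus}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Frm}{\mathbf{Frm}}
\newcommand{\KR}{\mathbf{KRFrm}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\cp}{\mathrel{\triangleleft}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\thy}{th}
\renewcommand{\phi}{\varphi}

\begin{document}

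\title{Coalgebraic Geometric Logic: Duality and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the geometric modal logic of an endofunctor on compact Hausdorff spaces can be axiomatised. For a regular characteristic signature, three conditions are equivalent: the functor preserves inverse limits; its dual on compact regular frames is presented by Scott-continuity and one-step rules in finitely many variables; and some calculus of this form is sound and strongly complete. A functor that preserves inverse limits has such a signature exactly when it has a normal lax extension to closed relations. Completeness extends to unconstrained proposition letters if the functor preserves surjections. Otherwise it can fail, and even a finitely presented functor can have an undecidable logic. Finally, for monotone signatures closed under duals, we characterise the $\Set$-functors whose topological lift preserves compact Hausdorff spaces, and prove their lifted logics complete.
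\end{abstract}

\maketitle

\section{Introduction}

Geometric logic describes a space through its open sets, using finite conjunctions and arbitrary disjunctions. For compact Hausdorff spaces this description loses nothing, since their category $\KH$ is dual to the category $\KR$ of compact regular frames. Johnstone extended the duality to modal logic: the opens of the Vietoris hyperspace are presented by generators $\Box a$, $\Diamond a$ and a few modal axioms \cite[III.4]{Joh82}.

Over a Boolean base, results of this kind belong to a general theory. The logic of a $\Set$-functor is axiomatised by its sound one-step rules \cite{Sch07}. Presentability of functors on varieties is characterised by preservation of sifted colimits \cite{KR12}, and weak preservation of inverse limits is the main ingredient of criteria for strong completeness \cite{KR12,SP09}. A finitary functor has a separating set of monotone modalities if and only if it has a normal lax extension \cite{MV15}.

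For $\KH$, presentations have been found one functor at a time. Besides the Vietoris functor, they are known for probability measures \cite{Vic08,CS09} and monotone neighbourhoods \cite{BGV22}. Venema, Vickers and Vosmaer \cite{VVV13} gave a general construction on frames, but obtained preservation of compactness only in the zero-dimensional case. Bezhanishvili, de Groot and Venema \cite{BGV22} then introduced coalgebraic geometric logic, based on open predicate liftings. Their completeness theorem \emph{assumes} that the axioms present the dual functor, and it excludes proposition letters. They ask which functors on frames have presentations, when a functor lifted from $\Set$ restricts to $\KH$, and whether lifted logics are complete.

We give a general theory for $\KH$. Following Shchepin \cite{Shc81}, call a functor \emph{continuous} if it preserves inverse limits. Call a calculus \emph{finitary} if it consists of Scott-continuity and a set of one-step rules with finitely many variables each.

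\begin{main}
Let $\T$ be an endofunctor on $\KH$ with a regular characteristic signature. The following are equivalent:
\begin{enumerate}
\item $\T$ is continuous;
\item the dual of $\T$ is presented by a finitary calculus;
\item some sound finitary calculus is strongly complete for $\T$-models.
\end{enumerate}
Moreover, a continuous functor has a regular characteristic signature if and only if it has a normal lax extension to closed relations.
\end{main}

Strong completeness refers to the compact theories of Definition~\ref{def:strong}. Regularity (Definition~\ref{def:reg}) is the analogue for modalities of regularity of frames. It holds for the three functors above, and it cannot be omitted. The theorem shows in particular that every continuous functor preserving weak pullbacks has a sound and strongly complete geometric logic.

The Boolean proofs reduce everything to finite sets. This is impossible here: a connected space has no non-trivial finite Hausdorff quotient, and the hyperspace of subcontinua agrees with the identity functor on all Stone spaces. We use nerves of finite open covers instead. The premises of a rule can describe a nerve, and a partition of unity maps any space satisfying them close to the original space.

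The paper is organised as follows.
\begin{itemize}
\item Section~\ref{sec:cont} introduces regular signatures and shows that for a continuous functor every open predicate lifting is Scott-continuous.
\item Section~\ref{sec:main} proves the equivalence of (1), (2) and (3).
\item Section~\ref{sec:lax} proves the criterion for the existence of a signature. Preservation of inverse images, which suffices over $\Set$ \cite{GHNSW25}, does not suffice here.
\item Section~\ref{sec:letters} proves completeness with unconstrained proposition letters for functors that preserve surjections. It also gives a finitely presented functor whose logic is undecidable.
\item Section~\ref{sec:lift} answers both questions of \cite{BGV22} on lifted functors, for monotone signatures closed under duals. The lift restricts to $\KH$ exactly when the classical one-step logic is compact, and its logic is then complete.
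\end{itemize}

\section{Preliminaries}

\subsection{Spaces and frames}
We assume the axiom of choice. Unless stated otherwise, spaces are compact Hausdorff and maps are continuous. We write $I=[0,1]$, $\U X$ for the underlying set of $X$, and $\Omega X$ for its frame of opens. The category $\KR$ is coreflective in the category $\Frm$ of frames \cite{BM80}.

Operations and relations apply to finite tuples componentwise. For opens, $b\Subset a$ means $\ov b\subseteq a$. This relation interpolates, and $a$ is the directed union of all $b\Subset a$. The \emph{type} of a point $x$ with respect to a tuple $a$ is $\{l\mid x\in a_l\}$, and $\tp(a)$ is the set of types that occur. If $\tp(u)\subseteq\tp(a)$, then $u$ satisfies every lattice inequality that $a$ satisfies.

The Vietoris space $\V X$ consists of all closed subsets of $X$, with subbase $\Box a=\{k\mid k\subseteq a\}$ and $\Diamond a=\{k\mid k\cap a\ne\emptyset\}$. A downward directed family of closed sets converges in $\V X$ to its intersection.

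Let $X=\varprojlim X_i$ be an inverse limit over a directed poset. Its projections $\pi_i$ and bonding maps $\pi_{ji}\colon X_j\to X_i$ need not be surjective. We use two standard facts.
\begin{itemize}
\item[(I1)] If $k\subseteq a\subseteq X$ with $k$ closed and $a$ open, then $k\subseteq\pi_i^{-1}(u)$ and $\pi_i^{-1}(\ov u)\subseteq a$ for some $i$ and $u\in\Omega X_i$.
\item[(I2)] If $k\subseteq X_i$ is closed and $\pi_i^{-1}(k)=\emptyset$, then $\pi_{ji}^{-1}(k)=\emptyset$ for some $j\ge i$.
\end{itemize}
A closed subspace is the inverse limit of its closed neighbourhoods, and a Stone space is an inverse limit of finite spaces.

\subsection{Coalgebraic geometric logic}
We recall the setting of \cite{BGV22}. Let $\T$ be an endofunctor on $\KH$. An $n$-ary \emph{open predicate lifting} is a natural family of functions $\lambda_X\colon(\Omega X)^n\to\Omega\T X$. It is \emph{Scott-continuous} if these preserve directed unions. A \emph{signature} $\Lambda$ is a set of open predicate liftings. It is \emph{characteristic} if the sets $\lambda_X(a)$ form a subbase of $\T X$ for each $X$.

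Formulas are built from a set $\Phi$ of proposition letters using $\top$, $\wedge$, $\bigvee$ and a modality $\lambda$ for each $\lambda\in\Lambda$. A formula is \emph{coherent} if its disjunctions are finite. A \emph{$\T$-model} is a map $\gamma\colon X\to\T X$ with a valuation $V\colon\Phi\to\Omega X$. Modalities are interpreted by $\sem{\lambda(\phi)}=\gamma^{-1}(\lambda_X(\sem\phi))$. A \emph{pair} $\phi\cp\psi$ holds in a model if $\sem\phi\subseteq\sem\psi$, and is \emph{valid} if it holds in all models.

A \emph{one-step formula} $\alpha(v)$ is built with $\top,\wedge,\bigvee$ from expressions $\lambda(\theta(v))$, where $\theta$ is a tuple of modality-free formulas in the variables $v$. For opens $a$ of $X$ it denotes an open set $\alpha_X(a)\subseteq\T X$, naturally in $X$. A \emph{one-step rule} has modality-free pairs as premises and a pair $\alpha\cp\beta$ of one-step formulas as conclusion. It is \emph{sound} if $\alpha_X(a)\subseteq\beta_X(a)$ whenever $a$ satisfies the premises in $\Omega X$. It is \emph{coherent} if it consists of finitely many coherent formulas.

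\subsection{Calculi and presentations}
Let (Sc) consist of the monotonicity rule for each argument of each modality, together with the axioms
\[
\textstyle\lambda(\dots,\bigvee_{j\in J}v_j,\dots)\cp\bigvee_{J_0\subseteq J\text{ finite}}\lambda(\dots,\bigvee_{j\in J_0}v_j,\dots).
\]
A \emph{finitary calculus} $\Ax$ consists of (Sc) and a set of one-step rules with finitely many variables each. For a set $\Gamma$ of pairs, $\Gamma\vdash\phi\cp\psi$ means that the pair is derivable from $\Gamma$ by geometric logic and substitution instances of $\Ax$. By (Sc), every formula is interderivable with a disjunction of coherent formulas.

The calculus determines a functor $\Lf$ on $\Frm$. The frame $\Lf F$ has generators $\lambda(a)$, for $a\in F^n$. Its relations are the conclusions of those instances of rules whose premises hold in $F$. A pair derivable from $\Gamma$ holds in every algebra $\Lf A\to A$, under every valuation satisfying $\Gamma$. If $\Ax$ is sound, then $\lambda(a)\mapsto\lambda_X(a)$ defines a natural transformation
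\[
\rho_X\colon\Lf\Omega X\to\Omega\T X.
\]
We say that $\Ax$ \emph{presents} $\T$ if it is sound and each $\rho_X$ is an isomorphism. Then $\Lf$ restricts to $\KR$, and the algebras of this restriction are dual to the $\T$-coalgebras.

We read a set of generators of $\Lf\Omega X$ as a truth assignment. It \emph{respects} a rule if, in every instance whose premises hold in $\Omega X$, truth of $\alpha$ implies truth of $\beta$. The points of $\Lf\Omega X$ are the sets respecting all of $\Ax$. For $t\in\T X$, the set $\thy(t)=\{\lambda(a)\mid t\in\lambda_X(a)\}$ respects every sound rule.

Since there are non-spatial frames, geometric logic is incomplete for arbitrary theories even without modalities. We therefore use theories suited to $\KH$.

\begin{defi}\label{def:strong}
A \emph{compact theory} over $\Phi$ is a set $\Gamma_0\cup\Gamma_1$, where $\Gamma_0$ is modality-free and presents a compact regular frame on the generators $\Phi$, and $\Gamma_1$ consists of pairs $\phi\cp\bot$ of arbitrary modal depth. A calculus is \emph{strongly complete} if, for all $\Phi$ and all compact theories $\Gamma$ over $\Phi$, every pair that holds in all $\T$-models of $\Gamma$ is derivable from $\Gamma$.
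\end{defi}

The case $\Phi=\Gamma=\emptyset$ is the completeness considered in \cite[Section~5]{BGV22}. Another example is the \emph{diagram} $\Gamma_X$ of a space $X$, which has $\Phi=\Omega X$ and presents $\Omega X$. Its models are those whose valuation is $f^{-1}$ for a map $f$ into $X$.

\section{Continuous functors and regular signatures}\label{sec:cont}

The first lemma is a form of Shchepin's observation that continuous functors act continuously on maps \cite{Shc81}. For $y\in Y$, let $i_y\colon X\to X\times Y$ be the map $x\mapsto(x,y)$.

\begin{lem}\label{lem:param}
If $\T$ is continuous and $t\in\T X$, then $y\mapsto\T i_y(t)$ is continuous.
\end{lem}
\begin{proof}
Let $W$ be an open neighbourhood of $\T i_y(t)$, and let $\pi\colon X\times Y\to X$ be the projection. The closed set $E=(\T\pi)^{-1}(t)\setminus W$ misses the image of $\T i_y$, because $\pi i_y$ is the identity. Now $X\times\{y\}$ is the limit of the spaces $X\times N$, for closed neighbourhoods $N$ of $y$. By continuity and (I2), $E$ misses the image of some $\T(X\times N)$. Hence $\T i_{y'}(t)\in W$ for all $y'\in N$.
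\end{proof}

It follows that Scott-continuity need not be imposed on modalities. A similar phenomenon is known for locales \cite{VT04}.

\begin{prop}\label{prop:scott}
Every open predicate lifting $\lambda$ for a continuous functor is monotone and Scott-continuous.
\end{prop}
\begin{proof}
Let $t\in\lambda_X(a)$. For any tuple $c$ of opens of $X\times Y$, naturality and Lemma~\ref{lem:param} show that $\{y\mid t\in\lambda_X(i_y^{-1}c)\}$ is open.

If $a\subseteq b$, take $Y=I$ and $c=(a\times I)\cup(b\times(0,1])$. This gives $t\in\lambda_X(b)$. Next take $Y=(\V X)^n$ and $c_l=\{(x,k)\mid x\notin k_l\}$. If $a$ is the directed union of tuples $a^j$, then $X\setminus a^j$ converges to $X\setminus a$ in $Y$. So $t\in\lambda_X(a^j)$ for some $j$.
\end{proof}

\begin{defi}\label{def:reg}
For open predicate liftings $\kappa,\lambda$ of the same arity, write $\kappa\prec\lambda$ if $b\Subset a$ implies $\kappa_X(b)\Subset\lambda_X(a)$ for all $X$. A signature $\Lambda$ is \emph{regular} if for all $\lambda\in\Lambda$, $X$ and $a$,
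\[
\lambda_X(a)=\bigcup\{\kappa_X(a)\mid\kappa\in\Lambda,\ \kappa\prec\lambda\}.
\]
\end{defi}

\begin{exa}
For $\V$ we have $\Box\prec\Box$ and $\Diamond\prec\Diamond$. For the functor of Radon probability measures, put $\lambda^r(a)=\{\mu\mid\mu(a)>r\}$ for $0<r<1$. The closure of $\lambda^s(b)$ lies in $\{\mu\mid\mu(\ov b)\ge s\}$, so $\lambda^s\prec\lambda^r$ for $s>r$. Both signatures are regular and characteristic, and both functors are continuous \cite{Shc81}. A regular characteristic signature remains so on restriction to a subfunctor.
\end{exa}

\section{Duality and completeness}\label{sec:main}

For a regular signature, the \emph{canonical calculus} consists of (Sc), all sound coherent rules, and the axioms
\[
\lambda(v)\cp\bigvee\{\kappa(v)\mid\kappa\in\Lambda,\ \kappa\prec\lambda\}.\tag{Ap}
\]

\begin{thm}\label{thm:main}
Let $\Lambda$ be a regular characteristic signature for $\T$. The following are equivalent:
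\begin{enumerate}
\item $\T$ is continuous;
\item some finitary calculus presents $\T$;
\item some sound finitary calculus is strongly complete.
\end{enumerate}
If they hold, the canonical calculus witnesses both (2) and (3).
\end{thm}

The three implications are Propositions~\ref{prop:12}, \ref{prop:23} and~\ref{prop:31}. Only the first uses regularity.

\subsection{From continuity to duality}
In this subsection $\T$ is continuous, $\Lambda$ is regular and characteristic, and $\Lf$ comes from the canonical calculus. This calculus is sound by Proposition~\ref{prop:scott}.

\begin{lem}[Nerve lemma]\label{lem:nerve}
Let $\alpha',\alpha,\beta$ be coherent one-step formulas with $\alpha'\prec\alpha$. Let $b\Subset a$ and $d\Subset c$ be tuples of opens of $X$. If $\alpha_X(a)\subseteq\beta_X(d)$, then $\alpha'(b)\le\beta(c)$ in $\Lf\Omega X$.
\end{lem}
\begin{proof}
We first extend the inclusion to a neighbourhood of $X$. Embed $X$ in a cube $Q=I^J$, and put $A=Q\setminus(X\setminus a)$. Choose tuples $B,D$ of opens of $Q$ with
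\[
\ov b\subseteq B\Subset A,\qquad \ov d\subseteq D,\qquad \ov D\cap X\subseteq c.
\]
The set $E=\ov{\alpha'_Q(B)}\setminus\beta_Q(D)$ is closed and contained in $\alpha_Q(A)$. Its inverse image in $\T X$ lies in $\alpha_X(a)\setminus\beta_X(d)$, so is empty. By continuity and (I2), its inverse image in $\T N$ is empty for some closed neighbourhood $N$ of $X$. Thus
\begin{equation}\label{eq:N}
\alpha'_N(B\cap N)\subseteq\beta_N(D\cap N).
\end{equation}

By compactness there are a finite $J_0\subseteq J$ and $\varepsilon>0$ such that, for the seminorm $\max_{j\in J_0}|z_j|$ and all $l$:
\begin{itemize}
\item points of $Q$ within $\varepsilon$ of $X$ lie in $N$;
\item points of $Q$ within $\varepsilon$ of $\ov{b_l}$ lie in $B_l$;
\item points of $Q$ within $\varepsilon$ of $X\setminus c_l$ lie outside $D_l$.
\end{itemize}
Cover $X$ by non-empty opens $u_1,\dots,u_m$ of diameter less than $\varepsilon/2$, and pick $x_k\in u_k$. In variables $v_1,\dots,v_m$, put
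\[
\theta_l=\bigvee\{v_k\mid u_k\cap b_l\neq\emptyset\},\qquad\zeta_l=\bigvee\{v_k\mid u_k\subseteq c_l\}.
\]
We claim that the following coherent rule is sound:
\[
\frac{\top\cp\bigvee_k v_k\qquad\qquad\bigwedge_{k\in\sigma}v_k\cp\bot\quad(\text{for all $\sigma$ with }\bigcap_{k\in\sigma}u_k=\emptyset)}{\alpha'(\theta)\cp\beta(\zeta)}.
\]

Let $w$ be a tuple of opens of a space $Y$ that satisfies the premises. Take a partition of unity $(f_k)$ on $Y$ with $f_k=0$ outside $w_k$, and define $g\colon Y\to Q$ by $g(y)=\sum_kf_k(y)x_k$. For $y\in Y$, the premises provide a point $x$ lying in every $u_k$ with $y\in w_k$. By convexity $g(y)$ is within $\varepsilon/2$ of $x$, and hence within $\varepsilon$ of every point of each such $u_k$. The three conditions above now give
\[
g[Y]\subseteq N,\qquad\theta(w)\subseteq g^{-1}(B),\qquad g^{-1}(D)\subseteq\zeta(w).
\]
Pulling \eqref{eq:N} back along $\T g\colon\T Y\to\T N$ and using monotonicity, we obtain $\alpha'_Y(\theta(w))\subseteq\beta_Y(\zeta(w))$. This proves the claim.

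The tuple $u$ satisfies the premises, and $b\subseteq\theta(u)$ and $\zeta(u)\subseteq c$. Therefore $\alpha'(b)\le\alpha'(\theta(u))\le\beta(\zeta(u))\le\beta(c)$ in $\Lf\Omega X$.
\end{proof}

\begin{prop}\label{prop:12}
The canonical calculus presents $\T$.
\end{prop}
\begin{proof}
As $\Lambda$ is characteristic, $\rho_X$ is surjective. Suppose $\rho_X(e)\subseteq\rho_X(e')$. To prove $e\le e'$ we may assume $e=\alpha(a)$, where $\alpha$ is a finite conjunction of modalities applied to distinct variables. By (Ap) and (Sc), $\alpha(a)$ is below the join of all $\alpha'(a')$, where $\alpha'\prec\alpha$ has the same form and $a'\Subset a$. Applying this twice, it suffices to show $\alpha''(b)\le e'$ whenever $\alpha''\prec\alpha'\prec\alpha$ and $b\Subset a'\Subset a$.

By (Sc), $e'$ is the directed join of the elements $\beta(d)$ such that $\beta$ is coherent and $\beta(c)\le e'$ for some $c$ with $d\Subset c$. The closure of $\alpha'_X(a')$ is a compact subset of $\rho_X(e')$. So $\alpha'_X(a')\subseteq\beta_X(d)$ for one such choice of $\beta,d,c$. Lemma~\ref{lem:nerve} gives $\alpha''(b)\le\beta(c)\le e'$.
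\end{proof}

\subsection{From duality to completeness}
Here we adapt the coreflection argument of \cite[Section~5]{BGV22} to theories.

\begin{prop}\label{prop:23}
A finitary calculus that presents $\T$ is strongly complete.
\end{prop}
\begin{proof}
Let $\Gamma=\Gamma_0\cup\Gamma_1$ be a compact theory. The formulas modulo interderivability from $\Gamma$ form a set, since the coherent formulas do. So they form an algebra $\delta\colon\Lf A\to A$. Let $c\colon\Omega Y\to A$ be the compact regular coreflection of $A$.

The map $c$ sends only $\emptyset$ to $\bot$. Indeed, if $c(n)=\bot$, then $c=c'e$, where $e\colon\Omega Y\to\Omega(Y\setminus n)$ is restriction. The universal property gives $h$ with $c'=ch$. Then $che=c$, so $he$ is the identity, and $n=he(n)=\emptyset$.

Since $\Lf\Omega Y\cong\Omega\T Y$ is compact regular, $\delta\circ\Lf c$ factors through $c$. Thus $\delta\circ\Lf c=c\circ\gamma^{-1}\circ\rho_Y$ for some $\gamma\colon Y\to\T Y$. The homomorphism to $A$ from the frame presented by $\Gamma_0$ also factors through $c$. This gives a valuation on $Y$ satisfying $\Gamma_0$. By induction, $c(\sem\phi)$ is the class of $\phi$ in $A$. By the previous paragraph the model also satisfies $\Gamma_1$. Any pair holding in this model is derivable from $\Gamma$, because $c$ is monotone.
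\end{proof}

\subsection{From completeness to continuity}
We must approximate a tuple of opens of an inverse limit without destroying the premises it satisfies. Approximating each open separately would create new types.

\begin{lem}\label{lem:types}
Let $X=\varprojlim X_i$, let $a$ be a tuple of opens of $X$, and let $k\subseteq a$ be a tuple of closed sets. Then some $X_i$ has a tuple $u$ of opens with
\[
k\subseteq\pi_i^{-1}(u),\qquad\pi_i^{-1}(\ov u)\subseteq a,\qquad\tp(u)\subseteq\tp(a).
\]
\end{lem}
\begin{proof}
List $\tp(a)$ as $\sigma_1,\dots,\sigma_m$ so that $\sigma_s\subseteq\sigma_r$ implies $s\le r$. The set $Y_r$ of points with type among $\sigma_1,\dots,\sigma_r$ is closed. We recursively choose opens $W_r$, each at some stage of the system. Writing $O_r$ and $C_r$ for the inverse images in $X$ of $W_r$ and $\ov{W_r}$, we require:
\begin{itemize}
\item[(a)] $Y_r\subseteq O_1\cup\dots\cup O_r$;
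\item[(b)] $C_r\subseteq a_l$ for $l\in\sigma_r$, and $C_r\cap k_l=\emptyset$ for $l\notin\sigma_r$;
\item[(c)] $C_r\cap C_s=\emptyset$ whenever $s<r$ and $\sigma_s\not\subseteq\sigma_r$.
\end{itemize}
The closed set $Y_r\setminus(O_1\cup\dots\cup O_{r-1})$ consists of points of type $\sigma_r$. It satisfies (b) and (c) in place of $C_r$, since the type of every point of $C_s$ contains $\sigma_s$. Hence (I1) supplies $W_r$.

By (I2), we can pull all $W_r$ back to one stage $X_i$ where they form a cover and where $W_r\cap W_s=\emptyset$ for incomparable $\sigma_r,\sigma_s$. Put $u_l=\bigcup\{W_r\mid l\in\sigma_r\}$. The type of any point of $X_i$ is the union of a non-empty chain in $\tp(a)$, so it belongs to $\tp(a)$. The two inclusions follow from (a) and (b).
\end{proof}

\begin{lem}\label{lem:point}
Let $\Ax$ be a finitary calculus and $X=\varprojlim X_i$. For each $i$, let $q_i$ be a set of generators of $\Lf\Omega X_i$ that respects all finite-variable rules of $\Ax$, including monotonicity. Suppose $\lambda(u)\in q_i$ implies $\lambda(\pi_{ji}^{-1}u)\in q_j$ for $j\ge i$. Then
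\[
p=\{\lambda(a)\mid\pi_i^{-1}(\ov u)\subseteq a\text{ for some $i$ and }\lambda(u)\in q_i\}
\]
is a point of $\Lf\Omega X$.
\end{lem}
\begin{proof}
The set $p$ respects (Sc), because $\pi_i^{-1}(\ov u)$ is compact. Consider a finite-variable rule with conclusion $\alpha\cp\beta$. Let $a$ satisfy its premises, and let $\alpha(a)$ be true under $p$. This is due to finitely many generators $\lambda(\theta(a))\in p$, where we may take each $\theta$ to be a tuple of finite lattice terms. Each has a witness $\lambda(w)\in q_i$ with $\pi_i^{-1}(\ov w)\subseteq\theta(a)$. By compactness, a single $b\Subset a$ satisfies $\pi_i^{-1}(\ov w)\subseteq\theta(b)$ for all of them.

Apply Lemma~\ref{lem:types} with $k=\ov b$ to obtain $u$ at a stage $j$. The conclusions of that lemma persist when $u$ is pulled back to a later stage. So by (I2) we may assume that $j\ge i$ and $\pi_{ji}^{-1}(\ov w)\subseteq\theta(u)$ for all the witnesses. Then $\alpha(u)$ is true under $q_j$. Since $\tp(u)\subseteq\tp(a)$, the tuple $u$ satisfies the premises, so $\beta(u)$ is true under $q_j$. Finally, $\pi_j^{-1}(\ov{\zeta(u)})\subseteq\zeta(a)$ for every lattice term $\zeta$. Hence $\beta(a)$ is true under $p$.
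\end{proof}

\begin{prop}\label{prop:31}
If $\Lambda$ is characteristic and some sound finitary calculus is strongly complete, then $\T$ is continuous.
\end{prop}
\begin{proof}
If $\T1=\emptyset$ then $\T$ is constantly empty, so assume $\T1\ne\emptyset$.

We first show that $\rho_X$ is an isomorphism for non-empty $X$. Choose a constant map $\gamma\colon X\to\T X$, and let $A=\Omega X\times\Lf\Omega X$. Make $A$ an $\Lf$-algebra by
\[
\Lf A\xrightarrow{\ \Lf\mathrm{pr}_1\ }\Lf\Omega X\xrightarrow{\ \langle\gamma^{-1}\rho_X,\,\mathrm{id}\rangle\ }A.
\]
A point of $X$ yields a homomorphism $e\colon\Omega X\to2\to\Lf\Omega X$. The valuation $a\mapsto(a,e(a))$ satisfies the diagram $\Gamma_X$. Under it, the second component of the value of a one-step formula $\alpha(a)$ is the element $\alpha(a)$ of $\Lf\Omega X$. If $\alpha_X(a)\subseteq\beta_X(a)$, then $\alpha(a)\cp\beta(a)$ holds in all models of $\Gamma_X$, by naturality. So it is derivable from $\Gamma_X$ and holds in $A$, whence $\alpha(a)\le\beta(a)$. Thus $\rho_X$ is injective, and it is surjective as $\Lambda$ is characteristic.

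Now let $X=\varprojlim X_i$. If $X=\emptyset$, the system is eventually empty and its limit is preserved, so assume $X\ne\emptyset$. By (I1) and soundness of (Sc), each $\lambda_X(a)$ is a union of sets $(\T\pi_i)^{-1}(\lambda_{X_i}(u))$. Hence the comparison map $\T X\to\varprojlim\T X_i$ is injective.

Given a compatible family $(t_i)$, apply Lemma~\ref{lem:point} to $q_i=\thy(t_i)$. The resulting point is $\thy(t)$ for some $t\in\T X$. If $t_i\in\lambda_{X_i}(a)$, then $t_i\in\lambda_{X_i}(u)$ for some $u\Subset a$, so $t\in\lambda_X(\pi_i^{-1}a)$. Thus $\T\pi_i(t)$ lies in every subbasic neighbourhood of $t_i$, and equals $t_i$. The comparison map is therefore a continuous bijection, hence a homeomorphism.
\end{proof}

This proves Theorem~\ref{thm:main}. For coherent rules we obtain a characterisation with no hypothesis on the signature.

\begin{cor}\label{cor:coh}
Let $\Lambda$ be any signature for $\T$. Then $\T$ is presented by \textup{(Sc)} and coherent rules if and only if $\T$ is continuous, $\Lambda$ is characteristic, and $\lambda\prec\lambda$ for all $\lambda\in\Lambda$.
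\end{cor}
\begin{proof}
Under these conditions $\Lambda$ is regular and (Ap) is redundant, so Proposition~\ref{prop:12} applies. Conversely, suppose there is such a presentation. Then $\Lambda$ is characteristic, and $\T$ is continuous by Propositions~\ref{prop:23} and~\ref{prop:31}.

Let $b\Subset a$ and $t\in\ov{\lambda_X(b)}$. Take an ultrafilter $\mathcal U$ that contains $\lambda_X(b)$ and converges to $t$. The set $q=\{\kappa(u)\mid\kappa_X(u)\in\mathcal U\}$ respects all sound coherent rules. Lemma~\ref{lem:point}, for the one-object system, gives a point $\thy(t')\subseteq q$ containing $\lambda(a)$. Then $\mathcal U$ converges to $t'$, so $t=t'\in\lambda_X(a)$.
\end{proof}

\subsection{Two counterexamples}

\begin{exa}[Continuity is not automatic]
Let $\T X$ be the closure in $\V X$ of the set of images of maps $I\to X$. The signature $\{\Box,\Diamond\}$ is regular and characteristic. The pseudo-arc $P$ is an inverse limit of copies of $I$ with surjective bonding maps, and contains no arc \cite{Nad92}. So $\T P$ consists of singletons, and the compatible family $(I,I,\dots)$ does not come from $\T P$. Hence no sound finitary calculus for $\T$ is strongly complete.
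\end{exa}

\begin{exa}[Regularity cannot be omitted]
Let $\T X$ consist of all $(k,x_1,x_2,\dots)$ in $\V X\times X^{\mathbb N}$ with every $x_n\in k$. This functor is continuous. Let $\Box,\Diamond$ refer to $k$, and let $o_n(a)$ say that $x_n\in a$. Take the signature consisting of $\Box$, $\Diamond$, $\eta=\bigvee_no_n$ and, for $n\ge1$,
\[
\tau_n(v,w)=\Box\bigwedge_{0\le i<n}(w_i\vee v_{i+1})\ \wedge\ \Diamond w_n\ \wedge\ \Big(o_n(v_0)\vee\Diamond\bigvee_{0\le i\le n}(v_i\wedge w_i)\Big).
\]
It is characteristic even without $\eta$. Indeed, consider an element with $x_n\in a$. If $k\subseteq a$, it lies in $\Box a\subseteq o_n(a)$. Otherwise choose $x_n\in v_0\Subset\dots\Subset v_n\Subset a$ and $w_i=X\setminus\ov{v_i}$. The element then lies in $\tau_n(v,w)\subseteq o_n(a)$.

Let $t=(I,0,0,\dots)\in\T I$, and obtain $t_n$ from $t$ by setting $x_n=1$. If $\tau_n(v,w)$ distinguishes $t$ from $t_n$, then $\emptyset\neq v_0\Subset\dots\Subset v_n\ne I$. Since $I$ is connected, the $v_i$ are then distinct. Let $p$ agree with $\thy(t)$, except that $\eta(a)\in p$ if and only if $a$ meets $\{0,1\}$. On arguments from any finite sublattice of $\Omega I$, the set $p$ agrees with $\thy(t_n)$ for all large $n$. So $p$ respects every sound finite-variable rule, and it clearly respects (Sc). But $p$ is not the theory of an element of $\T I$, since that element would have to be $t$. Hence no finitary calculus in this signature presents $\T$.
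\end{exa}

\section{Existence of signatures}\label{sec:lax}

Write $R;S$ for relational composition, $R^\circ$ for converse and $\Delta$ for the diagonal, and identify maps with their graphs.

\begin{defi}
A \emph{normal lax extension} of $\T$ assigns to each closed $R\subseteq X\times Y$ a closed $\wt R\subseteq\T X\times\T Y$, monotonically in $R$, such that
\[
\wt R;\wt S\subseteq\wt{R;S},\qquad\T f\subseteq\wt f,\qquad(\T f)^\circ\subseteq\wt{f^\circ},\qquad\wt\Delta=\Delta.
\]
\end{defi}

The extension of $\V$ to closed relations is studied in \cite{ABC24}. If $R=(f\times g)^{-1}(S)$, then $R=f;S;g^\circ$ and $f^\circ;R;g\subseteq S$. So, as over $\Set$, the axioms give
\begin{equation}\label{eq:lax}
\wt R=(\T f\times\T g)^{-1}(\wt S).
\end{equation}
The next theorem is the compact Hausdorff counterpart of a theorem of Marti and Venema \cite{MV15}; see also \cite{KL12}.

\begin{thm}\label{thm:lax}
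A continuous functor $\T$ has a regular characteristic signature if and only if it has a normal lax extension.
\end{thm}
\begin{proof}
Let $\Lambda$ be such a signature. Put $(s,t)\in\wt R$ if $s\in\lambda_X(a)$ implies $t\in\lambda_Y(a')$, for all $\lambda\in\Lambda$ and all opens with $R[a]\subseteq a'$. This is monotone in $R$. The conditions on maps follow from naturality and monotonicity of $\lambda$, and $\wt\Delta=\Delta$ because $\Lambda$ is characteristic. For composition, if $(R;S)[a]\subseteq a''$, pass through the open tuple $a'=\{y\mid S[y]\subseteq a''\}$.

To see that $\wt R$ is closed, let $\lambda,a,a'$ witness $(s,t)\notin\wt R$. Choose $\kappa\prec\lambda$ in $\Lambda$ and $b\Subset a$ with $s\in\kappa_X(b)$. As $R[\ov b]$ is closed, there is $b'$ with $R[\ov b]\subseteq b'\Subset a'$. Then $\kappa_X(b)\times(\T Y\setminus\ov{\kappa_Y(b')})$ is a neighbourhood of $(s,t)$ that misses $\wt R$.

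Conversely, suppose a normal lax extension is given. It sends the product order of $I^n$ to a closed preorder $\sqsubseteq$ on $\T(I^n)$. By \eqref{eq:lax}, if $f\le g\colon X\to I^n$, then $\T f(t)\sqsubseteq\T g(t)$ for all $t$. Say that $f$ is \emph{supported in} $a$ if $\{f_l>0\}\Subset a_l$ for all $l$. For each continuous monotone $h\colon\T(I^n)\to I$ and each $0<r<1$, define the open set
\[
\lambda^{h,r}_X(a)=\{t\mid h(\T f(t))>r\text{ for some $f$ supported in }a\}.
\]

\emph{Naturality.} Let $e\colon X\to Y$. If $g$ is supported in $a$, then $ge$ is supported in $e^{-1}a$. If $f$ is supported in $e^{-1}a$, Urysohn's lemma gives $g$ supported in $a$ with $g_l=1$ on $e[\ov{\{f_l>0\}}]$, so $f\le ge$. Hence $\lambda^{h,r}_X(e^{-1}a)=(\T e)^{-1}(\lambda_Y^{h,r}(a))$.

\emph{Regularity.} Given $b\Subset a$, choose $g$ supported in $a$ with $g_l=1$ on $b_l$. Every $f$ supported in $b$ is below $g$, so
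\begin{equation}\label{eq:cl}
\ov{\lambda_X^{h,r}(b)}\subseteq\{t\mid h(\T g(t))\ge r\}.
\end{equation}
Thus $\lambda^{h,r}\prec\lambda^{h,r'}$ for $r>r'$. Clearly $\lambda^{h,r'}$ is the union of these liftings.

\emph{The signature is characteristic.} Let $s\ne t$ in $\T X$. We claim that $(s,t)\notin\wt R$ for some closed neighbourhood $R$ of $\Delta$. Put $Y=\V(X\times X)$, and consider the closed relation
\[
S=\{((x,R),(x',R))\mid(x,x')\in R\}
\]
on $X\times Y$. By \eqref{eq:lax}, $(s,t)\in\wt R$ if and only if $(\T i_R(s),\T i_R(t))\in\wt S$. By Lemma~\ref{lem:param}, the set of such $R$ is closed in $Y$. It omits $\Delta$, and the closed neighbourhoods of $\Delta$ converge to $\Delta$. This proves the claim.

For this $R$ choose tuples $d\Subset b\Subset a$ such that the $d_l$ cover $X$ and $a_l\times a_l\subseteq R$. Take $f$ supported in $b$ with $f_l=1$ on $d_l$, and take $g$ as above. Then $f(x)\le g(x')$ implies $(x,x')\in R$. So $\T f(s)\not\sqsubseteq\T g(t)$, by \eqref{eq:lax}. Nachbin's separation theorem for closed preorders on compact Hausdorff spaces \cite{Nac65} gives a continuous monotone $h$ with $h(\T f(s))=1$ and $h(\T g(t))=0$. Now $s\in\lambda_X^{h,1/2}(b)$, while $t$ is outside the closure of this set by \eqref{eq:cl}. If $W$ is an open neighbourhood of $s$, compactness of $\T X\setminus W$ shows that a finite intersection of such sets lies in $W$.
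\end{proof}

This completes the proof of the Main Theorem.

\begin{cor}
Let $\T$ be continuous and send pullbacks to weak pullbacks of underlying sets. Then $\T$ has a characteristic signature with a finitary calculus that presents $\T$ and is strongly complete.
\end{cor}
\begin{proof}
Let $\wt R$ be the image of $\T R$ in $\T X\times\T Y$. It is closed. The hypothesis, applied to $R\times_YS$, gives the composition axiom, and the other axioms are immediate.
\end{proof}

The continuous functors with a normal lax extension include the constant functors, $\V$ and the Radon functor. They are closed under products, finite coproducts, composition and continuous subfunctors, since extensions can be combined and restricted accordingly. The Main Theorem therefore covers every functor built in this way.

Over $\Set$, every functor preserving inverse images has a normal lax extension \cite{GHNSW25}. This fails over $\KH$.

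\begin{exa}
Let $\T X$ be the space, in the weak$^*$ topology, of pairs $(\mu,\nu)$ of a Radon probability measure and a signed Radon measure such that
\[
\textstyle\nu(X)=0,\qquad(\int f\,d\nu)^2\le\int f^2\,d\mu\quad\text{for all }f\in C(X).
\]
Maps act by pushforward. The functor is continuous, because the functions on an inverse limit that factor through a stage are uniformly dense. The inequality says that $\nu$ has a density of norm at most $1$ in $L^2(\mu)$. So $\T$ inherits preservation of injections, surjections and inverse images from the Radon functor. We show that it has no characteristic signature at all.

On $\{x,y\}$ let $\mu$ be uniform, $s=(\mu,0)$ and $t=(\mu,(\delta_x-\delta_y)/8)$. Suppose $s\in\lambda(a)$. Add a point $z$ lying in no $a_l$. For $0<\varepsilon\le1/2$ and $r\in I$, define $t_r$ as follows. Its first component gives $z$ mass $(1-r)\varepsilon$ and splits the rest evenly between $x$ and $y$. Its second component is $r(\delta_x-\delta_y)/8$. Then $t_1=t$, and by openness we can fix $\varepsilon$ with $t_0\in\lambda(a)$.

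For $r=j/N<1$, modify $t_r$ by adding points $x',y'$. Move probability $\varepsilon/(2N)$ from $z$ to each of them, and give them signed masses $1/(8N)$ and $-1/(8N)$. The squared norm of the density is at most $1/8+1/(16N\varepsilon)$, which is below $1$ for large $N$. The map $f$ sending $x',y'$ to $z$ takes this element to $t_r$. The map $g$ sending them to $x,y$ takes it to $t_{r+1/N}$. As $f^{-1}a\subseteq g^{-1}a$, Proposition~\ref{prop:scott} shows that $t_r\in\lambda(a)$ implies $t_{r+1/N}\in\lambda(a)$. So every set $\lambda(a)$ containing $s$ contains $t$.
\end{exa}

\section{Proposition letters}\label{sec:letters}

In this section $\T$ is continuous, $\Lambda$ is regular and characteristic, and $\vdash$ refers to the canonical calculus. The empty theory over a non-empty $\Phi$ is not compact, so unconstrained letters need a separate argument.

\subsection{Completeness}
Validity can always be derived with the help of auxiliary letters. Identify $p\in\Phi$ with the open set $\{z\mid z_p>0\}$ of $I^\Phi$.

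\begin{prop}\label{prop:coz}
A pair $\phi\cp\psi$ over $\Phi$ is valid if and only if $\Gamma_{I^\Phi}\vdash\phi\cp\psi$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:main}, derivability means that the pair holds whenever all letters denote cozero sets. Every valuation is a directed union of such valuations. By Proposition~\ref{prop:scott}, truth sets commute with these unions.
\end{proof}

\begin{thm}\label{thm:letters}
If $\T$ preserves surjections, then every valid pair over any $\Phi$ is derivable from the empty theory. A coherent pair is valid as soon as it holds in all finite models.
\end{thm}
\begin{proof}
If $\T1=\emptyset$ then $\top\cp\bot$ is an axiom, so assume $\T1\ne\emptyset$.

\emph{Step 1: a coherent pair $\phi\cp\psi$ holding in all finite models is derivable.} We use induction on modal depth, as in the Boolean case \cite{Pat03,Sch07}. Let $\chi$ list the arguments of the outermost modalities in the pair, and let $P$ be the set of types of $\chi$ that occur in finite models. For each $\sigma\notin P$, the pair
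\begin{equation}\label{eq:prem}
\textstyle\bigwedge_{l\in\sigma}\chi_l\cp\bigvee_{l\notin\sigma}\chi_l
\end{equation}
is derivable by induction. (If $\chi$ is empty, there is no such $\sigma$.) We may assume $\phi=\bigwedge\Phi_0\wedge\alpha(\chi)$, with $\Phi_0\subseteq\Phi$ finite. In $\psi$, replace each letter outside the modalities by $\top$ if it is in $\Phi_0$, and by $\bot$ otherwise. This gives a formula $\beta(\chi)$ such that $\bigwedge\Phi_0\wedge\beta(\chi)\cp\psi$ is derivable. So it suffices to prove soundness of the rule with premises \eqref{eq:prem} and conclusion $\alpha\cp\beta$, with variables in place of $\chi$.

Suppose $t\in\alpha_Y(a)\setminus\beta_Y(a)$ and $\tp(a)\subseteq P$. Every space is the image of a Stone space and $\T$ preserves surjections, so we may assume that $Y$ is Stone. Choose $b\Subset a$ with $t\in\alpha_Y(b)$. Lemma~\ref{lem:types} gives a map $g$ from $Y$ to a finite space $E$, and a tuple $u$ with $b\subseteq g^{-1}u\subseteq a$ and $\tp(u)\subseteq P$. Then $s=\T g(t)$ lies in $\alpha_E(u)\setminus\beta_E(u)$.

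By taking a disjoint union, find a finite model $M$ realising all types in $P$. Choose $h\colon E\to M$ with $h^{-1}\sem\chi=u$. Add a state to $M$ that satisfies exactly the letters in $\Phi_0$ and whose successor structure is the image of $\T h(s)$. Truth at the old states is unchanged. The new state satisfies $\phi$ but not $\psi$, a contradiction.

\emph{Step 2: reduction to coherent pairs.} The functor $I^\Phi\times\T(-)$ is continuous, so it has a final coalgebra $Z$, by the dual of \cite{Ada74}. Write $z_p$ for the $p$-th coordinate in $I^\Phi$ assigned to $z\in Z$. Let $\sem\phi_r$ be the truth set in $Z$ under $p\mapsto\{z\mid z_p>r\}$. Let $D(\phi)$ be the set of coherent $\phi'$ with $\sem{\phi'}_{1/2}\Subset\sem\phi_0$. It is closed under finite disjunctions.

By induction, $\phi\cp\bigvee D(\phi)$ is derivable. Indeed $p\in D(p)$, and the propositional connectives are immediate. For $\lambda(\phi_1,\dots,\phi_n)$, use (Sc) and (Ap): if $\kappa\prec\lambda$ and $\phi_l'\in D(\phi_l)$, then $\kappa(\phi'_1,\dots,\phi_n')\in D(\lambda(\phi_1,\dots,\phi_n))$.

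Now let $\phi\cp\psi$ be valid, with $\psi$ a disjunction of coherent formulas, and let $\phi'\in D(\phi)$. By compactness, $\sem{\phi'}_{1/2}\subseteq\sem{\psi'}_0$ for a finite subdisjunction $\psi'$ of $\psi$. A finite model becomes an $(I^\Phi\times\T)$-coalgebra through the characteristic functions of its valuation. Its morphism to $Z$ pulls both valuations of $Z$ back to the given one. Hence $\phi'\cp\psi'$ holds in all finite models, and is derivable by Step~1. Therefore $\phi\cp\psi$ is derivable.
\end{proof}

\begin{exa}[Surjections matter]
Let $\T X$ consist of the pairs $(k,k')\in\V X\times\V X$ such that $k'$ is connected and $k$ is either connected or has at most two points. We count $\emptyset$ as connected. Both properties are closed conditions preserved by images and inverse limits, so $\T$ is a continuous functor. Use $\Box,\Diamond$ for $k$ and $\Box',\Diamond'$ for $k'$. The pair
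\[
\Box'\Box(p\vee q)\wedge\Diamond'\Diamond(p\wedge q)\ \cp\ \Diamond'(\Box p\vee\Box q)\vee\Box'\Diamond(p\wedge q)
\]
is valid. For suppose a state satisfies the left side but not $\Diamond'(\Box p\vee\Box q)$. At each member of its set $k'$, the formula $\Diamond(p\wedge q)$ holds if the member's set $k$ is connected, and fails if that set has at most two points. These two cases split $k'$ into disjoint closed sets. The first is non-empty, so it is all of $k'$.

Yet no collection of sound one-step rules derives this pair. Order $M=\{a,b,c,x,y,r\}$ by $a<c$, $b<c$ and $x<y$, and let the upsets be open. Assign
\[
x\mapsto(\{a,b\},\emptyset),\qquad y\mapsto(\{a,b,c\},\emptyset),\qquad r\mapsto(\emptyset,\{x,y\}),
\]
and $(\emptyset,\emptyset)$ to the other points. The four Kripke modalities preserve upsets. Each assigned pair is the image of an element of some $\T Y$ under a continuous map $Y\to M$, where $Y$ is $I$ or finite. Pulling back along these maps shows that the upsets of $M$ satisfy every sound one-step rule. But with $V(p)=\{a,c\}$ and $V(q)=\{b,c\}$, the pair fails at $r$.
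\end{exa}

\subsection{An undecidable logic}
A classical modal logic with finitely many one-step axioms is decidable \cite{Lew74}. Over $\KH$, proposition letters can express homotopy. The reduction below resembles the use of loop contractibility in distributed computing \cite{GK99,HR97}.

\begin{thm}\label{thm:undec}
There is a functor $\T$, presented by \textup{(Sc)} and finitely many coherent rules in a finite signature, for which validity of coherent pairs of modal depth one is undecidable. No sound calculus consisting of \textup{(Sc)} and finitely many coherent rules derives all these valid pairs.
\end{thm}
\begin{proof}
By the Novikov--Boone theorem there is a finite connected simplicial complex $K$, with vertices $1,\dots,m$, whose fundamental group has unsolvable word problem \cite{Rot95}. So it is undecidable whether an edge loop in $K$ is contractible. Call opens $a_1,\dots,a_m$ \emph{admissible} if $\bigcap_{i\in\sigma}a_i=\emptyset$ for every non-empty $\sigma$ that is not a simplex of $K$.

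Let $\T X$ consist of those $(k_0,\dots,k_m)\in(\V X)^{m+1}$ for which there is no admissible tuple $a$ with $k_0\subseteq\bigcup_ia_i$ and $k_i\subseteq a_i$ for $1\le i\le m$. This is a closed subfunctor of $\V^{m+1}$, with modalities $\Box_i,\Diamond_i$ for $0\le i\le m$. Johnstone's presentation of $\V$ consists of (Sc) and finitely many coherent axioms \cite[III.4]{Joh82}, and $m+1$ copies of it present $\V^{m+1}$. To present $\T$, add one rule. Its premises say that $v$ is admissible, and its conclusion is
\[
\textstyle\Box_0\bigvee_iv_i\wedge\bigwedge_{i\ge1}\Box_iv_i\cp\bot.
\]

Consider an edge loop with vertices $c_1,\dots,c_N$, where $N\ge3$ and repetitions are allowed. Let $P$ be the disc triangulated as a cone, with apex $0$, over the cycle $1,\dots,N$. The loop is a simplicial map $\ell\colon\partial P\to K$. In letters $p_0,\dots,p_N$, put
\[
\phi=\Box_0\bigvee_wp_w\wedge\bigwedge_{i\ge1}\Box_i\bigvee_{c_w=i}p_w,\qquad
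\psi=\bigvee_{i\ge0}\Diamond_i\bigvee_{\sigma}\bigwedge_{w\in\sigma}p_w,
\]
where $\sigma$ ranges over the non-empty sets of vertices that are not simplices of $P$. We claim that $\phi\cp\psi$ is valid if and only if $\ell$ is contractible.

Let $\ell$ be contractible. Suppose a state with successor structure $k\in\T X$ satisfies $\phi$ but not $\psi$. The sets $V(p_w)$ cover $C=\bigcup_{i\ge0}k_i$, and the type of each point of $C$ is a simplex of $P$. Choose continuous $f_w\colon C\to I$ vanishing outside $V(p_w)$. By compactness we can arrange that at each point of $C$ some $f_w$ is positive, and at each point of $k_i$, for $i\ge1$, some $f_w$ with $c_w=i$ is positive. Normalising gives $g\colon C\to|P|$, and the compact set $g[k_1\cup\dots\cup k_m]$ avoids the apex.

Since $\ell$ is contractible, there is $h\colon|P|\to|K|$ that equals radial projection followed by $\ell$ outside a neighbourhood of the apex missing this compact set. Then $hg$ sends $k_i$ into the open star of the vertex $i$. A finite polyhedron is a neighbourhood retract of a Euclidean space, so by Tietze's theorem $hg$ extends to an open neighbourhood of $C$ in $X$. The inverse images of the open stars form an admissible tuple, contradicting $k\in\T X$.

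Conversely, let $\ell$ be non-contractible. Take $X=k_0=|P|$. For $i\ge1$, let $k_i$ consist of the boundary points whose $w$-th barycentric coordinate is at least $1/2$ for some $w$ with $c_w=i$. Suppose an admissible $a$ witnesses $k\notin\T X$. A partition of unity gives $h\colon X\to|K|$ with $h(x)$ in the simplex $\sigma(x)=\{i\mid x\in a_i\}$. The midpoint of a boundary edge $ww'$ lies in $a_{c_w}\cap a_{c_{w'}}$. Reparametrise $\ell$ so that it moves only on short intervals around these midpoints, inside these intersections. Its value at $x$ then also lies in the simplex $\sigma(x)$. So it is linearly homotopic to the restriction of $h$ to the boundary, which is contractible. This contradiction shows $k\in\T X$. The constant coalgebra with value $k$, with $V(p_w)$ the open star of $w$, refutes $\phi\cp\psi$. This proves the claim, and with it undecidability.

Finally, fix a sound calculus as in the statement. Let $F$ be the free frame on finitely many letters, which is finite. A pair of one-step formulas in these letters is derivable if and only if it holds in $\Lf F$. One direction is clear. For the other, use the algebra $F\times\Lf F$ as in Proposition~\ref{prop:31}. The required homomorphism $\Lf F\to F$ is a composite $\Lf F\to\Lf2\to\Omega\T1\to2\to F$, which exists because $\T1\ne\emptyset$. Over a finite frame (Sc) reduces to monotonicity, so $\Lf F$ has a computable finite presentation. Derivability of such pairs is therefore decidable, and cannot coincide with validity.
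\end{proof}

This functor satisfies the hypotheses of the completeness theorem in \cite[Section~5]{BGV22}. So the exclusion of proposition letters from that theorem is necessary.

\section{Lifting logics from $\Set$ to $\KH$}\label{sec:lift}

Let $\Sf$ be an endofunctor on $\Set$, and let $\Lambda$ be a set of monotone predicate liftings for $\Sf$. We assume that $\Lambda$ is closed under the \emph{duals} $\lambda^\partial_Y(a)=\Sf Y\setminus\lambda_Y(Y\setminus a)$. Adding duals does not change the expressive power of the classical language.

We recall the topological Kupke--Kurz--Pattinson lift $\Sh$ from \cite[Section~6]{BGV22}. The sets $\lambda_{\U X}(a)$, with $a$ open, generate a frame of subsets of $\Sf\U X$. The space $\Sh X$ consists of the points $p$ of this frame for which every function $a\mapsto p(\lambda_{\U X}(a))$ preserves directed joins. The liftings $\hat\lambda(a)=\{p\mid p(\lambda_{\U X}(a))=1\}$ form a Scott-continuous characteristic signature. From now on we omit subscripts.

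\begin{defi}
The signature $\Lambda$ is \emph{one-step compact} if, for every Stone space $X$, each family of sets $\lambda(c)\subseteq\Sf\U X$ with $c$ clopen that has the finite intersection property has non-empty intersection.
\end{defi}

This is compactness of the classical one-step logic over an arbitrary Boolean algebra. It holds if $\Sf$ preserves finite sets and $\Sf(\varprojlim X_i)\to\varprojlim\Sf X_i$ is surjective for systems of finite sets, a condition familiar from \cite{KR12}. It fails for the finite powerset functor: take all $\Diamond c$ with $c$ a non-empty clopen of the Cantor space.

\begin{thm}\label{thm:lift}
The lift $\Sh$ restricts to $\KH$ if and only if $\Lambda$ is one-step compact. In that case the restriction is continuous, preserves surjections, and is presented by \textup{(Sc)} and the coherent rules sound for $\Sf$. This calculus is strongly complete, and derives every valid pair over any set of letters.
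\end{thm}

Call $t\in\Sf\U X$ \emph{tight} if, for all $\lambda$ and all open $a$, $t\in\lambda(a)$ implies $t\in\lambda(b)$ for some $b\Subset a$. A tight element determines a point $[t]$ of $\Sh X$. Continuous maps preserve tightness, and $\Sh f[t]=[\Sf f(t)]$. Over a finite space all elements are tight. Hence $\Sf g(t)$ is tight for every function $g$ with finite image.

\begin{lem}\label{lem:tight}
For compact Hausdorff $X$, every point of $\Sh X$ is of the form $[t]$. The space $\Sh X$ is Hausdorff, and $b\Subset a$ implies $\ov{\hat\lambda(b)}\subseteq\hat\lambda(a)$.
\end{lem}
\begin{proof}
For $b\Subset a$, monotonicity gives
\begin{equation}\label{eq:dual}
\lambda(b)\cap\lambda^\partial(X\setminus\ov b)=\emptyset,\qquad\lambda(a)\cup\lambda^\partial(X\setminus\ov b)=\Sf\U X.
\end{equation}
The same equations hold for the lifted modalities in $\Sh X$. Together with Scott-continuity they give the last two claims.

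Let $p\in\Sh X$. The union of all sets $W$ with $p(W)=0$ is not the whole of $\Sf\U X$, so choose $t$ outside it. Then $t\in\lambda(a)$ implies $p(\lambda(a))=1$. Conversely, if $p(\lambda(a))=1$, choose $b\Subset b'\Subset a$ with $p(\lambda(b))=1$. By \eqref{eq:dual}, $p(\lambda^\partial(X\setminus\ov b))=0$, and so $t\in\lambda(b')$. Hence $t$ is tight and $p=[t]$.
\end{proof}

\begin{lem}\label{lem:replace}
Let $\Lambda$ be one-step compact and $X$ a Stone space. For every $t\in\Sf\U X$ there is a tight $t'$ that lies in the same sets $\lambda(c)$, for $c$ clopen.
\end{lem}
\begin{proof}
Let $Y$ be the Stone space of ultrafilters on $\U X$, and write $a^*\subseteq Y$ for the clopen determined by $a\subseteq X$. Let $\eta\colon\U X\to\U Y$ give the principal ultrafilters, and let $\pi\colon Y\to X$ take limits. In $\Sf\U Y$ consider the following sets:
\begin{itemize}
\item $\lambda(c^*)$, for clopen $c$ with $t\in\lambda(c)$;
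\item the complement of $\lambda(a^*)$, for open $a$ such that $t\notin\lambda(c)$ for all clopen $c\subseteq a$.
\end{itemize}
Finitely many of them involve only a finite tuple $a$ of opens. Lemma~\ref{lem:types} gives a clopen tuple $u\subseteq a$ with $\tp(u)\subseteq\tp(a)$, and with $u_l=a_l$ whenever $a_l$ is clopen. Choose a function $g\colon\U X\to\U X$ with $g^{-1}a=u$. Since $(\eta g)^{-1}(a^*)=u$, the element $\Sf(\eta g)(t)$ lies in those finitely many sets. By one-step compactness and closure under duals, some $s$ lies in all the sets.

Put $t'=\Sf\pi(s)$. We have $\pi^{-1}a\subseteq a^*$ for open $a$, with equality for clopen $a$. So $t'$ and $t$ agree on clopen arguments. If $t'\in\lambda(a)$, then $s\in\lambda(a^*)$. Hence $t\in\lambda(c)$, and so $t'\in\lambda(c)$, for some clopen $c\subseteq a$. Thus $t'$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
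Let $X$ be Stone. The sets $\hat\lambda(c)$, with $c$ clopen, form a subbase of $\Sh X$ closed under complements. Finitely many of them intersect if and only if the corresponding sets $\lambda(c)$ do. Indeed, a common element can be made tight by applying a function $X\to X$ with finite image that preserves the types of the clopens involved. So compactness of $\Sh X$ for all Stone $X$ implies one-step compactness, by Lemma~\ref{lem:tight}. The converse follows from Lemma~\ref{lem:replace} and Alexander's subbase lemma.

Assume one-step compactness. Let $\pi\colon Y\to X$ be a surjection in $\KH$ with $Y$ Stone, and let $[t]\in\Sh X$. Since $\U\pi$ splits, $t=\Sf\pi(s)$ for some $s$. Take $s'$ for $s$ as in Lemma~\ref{lem:replace}. If $t\in\lambda(a)$, choose $b\Subset a$ with $t\in\lambda(b)$, and a clopen $c$ with $\pi^{-1}b\subseteq c\subseteq\pi^{-1}a$. Then $s$ and $s'$ lie in $\lambda(c)$, so $\Sf\pi(s')\in\lambda(a)$. As $\Sh X$ is Hausdorff, $\Sh\pi[s']=[t]$. Thus $\Sh\pi$ is surjective. Every compact Hausdorff space is the image of a Stone space, so $\Sh$ restricts to $\KH$ and preserves surjections.

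Next let $X=\varprojlim X_i$. The map $\Sh X\to\varprojlim\Sh X_i$ is injective, as in Proposition~\ref{prop:31}, so it suffices to show that its image is dense. A basic neighbourhood of a compatible family $(p_j)$ is given by a condition $p_i\in\hat\alpha(a)$, with $\alpha$ a finite conjunction of modalities. Choose $b\Subset a$ with $p_i\in\hat\alpha(b)$. For $x\in X$, the set
\[
O_x=X_i\setminus\bigcup\{\ov{b_l}\mid\pi_i(x)\notin a_l\}
\]
is an open neighbourhood of $\pi_i(x)$. Finitely many of these sets cover $\pi_i[X]$, and by (I2) they cover $\pi_{ji}[X_j]$ for some $j$. So there is a function $g\colon\U X_j\to\U X$ with finite image such that $\pi_{ji}(y)\in O_{g(y)}$ for all $y$. This gives $\pi_{ji}^{-1}b\subseteq g^{-1}\pi_i^{-1}a$. If $p_j=[t]$, then $\Sf g(t)$ is tight and lies in $\alpha(\pi_i^{-1}a)$. Density follows, so $\Sh$ is continuous.

Finally, $\Sf$ and $\Sh$ have the same sound coherent rules. A counterexample for $\Sh$ gives one for $\Sf$, by Lemma~\ref{lem:tight}. A counterexample for $\Sf$ can be pushed forward to its finite set of types, where it is tight. The remaining claims now follow from Lemma~\ref{lem:tight}, Corollary~\ref{cor:coh}, Proposition~\ref{prop:23} and Theorem~\ref{thm:letters}.
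\end{proof}

On the algebraic side, one-step compactness is not needed. The next corollary extends preservation of compact regularity from the Vietoris and monotone neighbourhood frames to every monotone coalgebraic logic.

\begin{cor}
For any $\Sf$ and any monotone $\Lambda$ closed under duals, the functor on $\Frm$ defined by \textup{(Sc)} and the coherent rules sound for $\Sf$ restricts to $\KR$.
\end{cor}
\begin{proof}
As in \cite{KKP05}, let $\Sf'Y$ be the set of ultrafilters of the Boolean algebra generated by all sets $\lambda_Y(a)\subseteq\Sf Y$. This is a functor, with liftings $\lambda'_Y(a)=\{\xi\mid\lambda_Y(a)\in\xi\}$. These are monotone and closed under duals. By Stone's representation theorem they are one-step compact and have the same sound coherent rules as $\Lambda$. Apply Theorem~\ref{thm:lift} to $\Sf'$.
\end{proof}

\section{Conclusion}

For regular characteristic signatures on $\KH$, both duality and strong completeness come down to preservation of inverse limits. Several questions remain.

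\begin{description}
\item[Other base categories] Our proofs use compactness and partitions of unity. We do not know a counterpart of Theorem~\ref{thm:main} for all sober spaces. Stably compact spaces would be a natural next case.
\item[Unconstrained letters] Preservation of surjections suffices for completeness without the auxiliary letters of Proposition~\ref{prop:coz}, and it cannot simply be dropped. What is the exact condition?
\item[Decidability] The canonical calculus is infinite in general, and Theorem~\ref{thm:undec} shows that even a finite presentation does not ensure decidability. Which finitely presented functors have a decidable logic?
\end{description}

\begin{thebibliography}{GHNSW25}

\bibitem[ABC24]{ABC24} M.~Abbadini, G.~Bezhanishvili and L.~Carai. Vietoris endofunctor for closed relations and its de Vries dual. \emph{Topology Proc.} 64, 2024.

\bibitem[Ad\'a74]{Ada74} J.~Ad\'amek. Free algebras and automata realizations in the language of categories. \emph{Comment. Math. Univ. Carolin.} 15, 1974.

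\bibitem[BGV22]{BGV22} N.~Bezhanishvili, J.~de Groot and Y.~Venema. Coalgebraic geometric logic: basic theory. \emph{Log. Methods Comput. Sci.} 18(4), 2022. arXiv:1903.08837.

\bibitem[BM80]{BM80} B.~Banaschewski and C.~J.~Mulvey. Stone--\v Cech compactification of locales I. \emph{Houston J. Math.} 6, 1980.

\bibitem[CS09]{CS09} T.~Coquand and B.~Spitters. Integrals and valuations. \emph{J. Log. Anal.} 1, 2009.

\bibitem[GHNSW25]{GHNSW25} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild. Identity-preserving lax extensions and where to find them. In \emph{STACS}, 2025.

\bibitem[GK99]{GK99} E.~Gafni and E.~Koutsoupias. Three-processor tasks are undecidable. \emph{SIAM J. Comput.} 28, 1999.

\bibitem[HR97]{HR97} M.~Herlihy and S.~Rajsbaum. The decidability of distributed decision tasks. In \emph{STOC}, 1997.

\bibitem[Joh82]{Joh82} P.~T.~Johnstone. \emph{Stone Spaces}. Cambridge University Press, 1982.

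\bibitem[KKP05]{KKP05} C.~Kupke, A.~Kurz and D.~Pattinson. Ultrafilter extensions for coalgebras. In \emph{CALCO}, 2005.

\bibitem[KL12]{KL12} A.~Kurz and R.~Leal. Modalities in the Stone age: a comparison of coalgebraic logics. \emph{Theoret. Comput. Sci.} 430, 2012.

\bibitem[KR12]{KR12} A.~Kurz and J.~Rosick\'y. Strongly complete logics for coalgebras. \emph{Log. Methods Comput. Sci.} 8(3), 2012.

\bibitem[Lew74]{Lew74} D.~Lewis. Intensional logics without iterative axioms. \emph{J. Philos. Logic} 3, 1974.

\bibitem[MV15]{MV15} J.~Marti and Y.~Venema. Lax extensions of coalgebra functors and their logic. \emph{J. Comput. System Sci.} 81, 2015.

\bibitem[Nac65]{Nac65} L.~Nachbin. \emph{Topology and Order}. Van Nostrand, 1965.

\bibitem[Nad92]{Nad92} S.~B.~Nadler. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem[Pat03]{Pat03} D.~Pattinson. Coalgebraic modal logic: soundness, completeness and decidability of local consequence. \emph{Theoret. Comput. Sci.} 309, 2003.

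\bibitem[Rot95]{Rot95} J.~J.~Rotman. \emph{An Introduction to the Theory of Groups}. Springer, 4th edition, 1995.

\bibitem[Sch07]{Sch07} L.~Schr\"oder. A finite model construction for coalgebraic modal logic. \emph{J. Log. Algebr. Program.} 73, 2007.

\bibitem[Shc81]{Shc81} E.~V.~Shchepin. Functors and uncountable powers of compacta. \emph{Russian Math. Surveys} 36(3), 1981.

\bibitem[SP09]{SP09} L.~Schr\"oder and D.~Pattinson. Strong completeness of coalgebraic modal logics. In \emph{STACS}, 2009.

\bibitem[Vic08]{Vic08} S.~Vickers. A localic theory of lower and upper integrals. \emph{Math. Log. Q.} 54, 2008.

\bibitem[VT04]{VT04} S.~Vickers and C.~Townsend. A universal characterization of the double powerlocale. \emph{Theoret. Comput. Sci.} 316, 2004.

\bibitem[VVV13]{VVV13} Y.~Venema, S.~Vickers and J.~Vosmaer. Generalised powerlocales via relation lifting. \emph{Math. Structures Comput. Sci.} 23, 2013.

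\end{thebibliography}

\end{document}
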